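\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Adel}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}

\begin{document}

\title{Fourier coefficients of cusp forms on exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a large sieve inequality for the Fourier coefficients of quaternionic cusp forms on $F_4$, $E_6$, $E_7$ and $E_8$. As a consequence, Hecke's bound for these coefficients is improved by an explicit power of the discriminant, without any restriction on the index, the weight or the level.
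\end{abstract}

\maketitle

\section{Introduction}

The Fourier coefficients of a holomorphic cusp form $f$ of weight $k$ satisfy Hecke's bound
\begin{displaymath}
  a_f(n) \ll n^{k/2},
\end{displaymath}
simply because $y^{k/2}|f(z)|$ is bounded. Lowering this exponent is one of the oldest problems about modular forms, and it presents itself on every group whose modular forms have a Fourier expansion. For Siegel cusp forms of degree $n$ the trivial bound is $(\det T)^{k/2}$, and Resnikoff and Salda\~na \cite{RS} proposed that $(n+1)/4$ can be subtracted from the exponent. Savings were obtained by Kitaoka \cite{Ki}, Kohnen \cite{Ko} and B\"ocherer--Kohnen \cite{BK}, among others; see \cite{X} for recent progress in degree two.

The groups $G_2$, $F_4$ and $E_8$ have no holomorphic modular forms. A substitute, available for all exceptional types, is given by the \emph{quaternionic} modular forms, which are modelled on the discrete series of Gross and Wallach \cite{GW}. Their Fourier coefficients were introduced for $G_2$ by Gan, Gross and Savin \cite{GGS}, building on work of Wallach \cite{Wa}, and the general expansion was made explicit by Pollack \cite{Po}. For a cusp form $F$ of weight $\ell \geq 1$ it reads
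\begin{equation}\label{expansion}
  F_Z(g) = \sum_{w} a_F(w)\, \mathcal{W}_w(g),
\end{equation}
where
\begin{itemize}
\item $F_Z$ is the constant term of $F$ along the centre $Z$ of a Heisenberg group $N$,
\item $w$ runs through the positive definite elements of a lattice in Freudenthal's space $W \cong N/Z$, which has dimension $14$, $20$, $32$, $56$ for $F_4$, $E_6$, $E_7$, $E_8$ respectively,
\item $\mathcal{W}_w$ is a generalized Whittaker function, described in Section \ref{whit}.
\end{itemize}
The role of $\det T$ is played by a quartic form $q$ on $W$, the discriminant, and the boundedness of $F$ gives
\begin{equation}\label{hecke}
  a_F(w) \ll |q(w)|^{(\ell+1)/2},
\end{equation}
see \cite[Section 8]{GGS} for the case of $G_2$. To our knowledge, no smaller exponent has been obtained for general cusp forms on $F_4$, $E_6$, $E_7$ or $E_8$. The coefficients are not Hecke eigenvalues, so that bounds towards the Ramanujan conjecture do not control them. They are twisted integrals over expanding horospheres, and effective equidistribution in the style of \cite{Ve} applies when the shape of $w$ stays in a compact set. In general, however, the shape can lie arbitrarily deep in a cusp.\\

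In this paper we improve on \eqref{hecke} for all $w$. The four groups are built from composition algebras of dimension $d = 1, 2, 4, 8$. We put
\begin{equation}\label{constants}
  D = 6d+10, \qquad \beta = \min\Bigl(d+1, \frac{d+4}{2}\Bigr), \qquad \delta = \frac{\beta D}{8(D+\beta)},
\end{equation}
with the following values.
\begin{displaymath}
\begin{array}{c|cccc}
  & F_4 & E_6 & E_7 & E_8\\ \hline
 d & 1 & 2 & 4 & 8\\
 D & 16 & 22 & 34 & 58\\
 \beta & 2 & 3 & 4 & 6\\
 \delta & 2/9 & 33/100 & 17/38 & 87/128
\end{array}
\end{displaymath}

\begin{theorem}\label{thm1}
Let $G$ be one of the quaternionic groups of type $F_4$, $E_6$, $E_7$, $E_8$ defined in Section \ref{groups}, and let $F$ be a quaternionic cusp form on $G$ of weight $\ell$ and arbitrary level. Then for all positive definite $w$ we have
\begin{displaymath}
  a_F(w) \ll_F |q(w)|^{\frac{\ell+1}{2} - \delta}.
\end{displaymath}
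\end{theorem}

This is the case $R=1$ of a large sieve inequality for arbitrary sparse sets of indices. Let $\Gamma_M$ be the arithmetic subgroup of the Levi factor that corresponds to the level of $F$, see Section \ref{groups}. It permutes the indices and preserves $|a_F(w)|$.

\begin{theorem}\label{thm2}
Let $F$ be as in Theorem \ref{thm1}, let $X \geq 1$ and $1 \leq R \leq X^{\beta/4}$. Let $w_1, \ldots, w_R$ be positive definite and pairwise inequivalent under $\Gamma_M$, with $X \leq |q(w_i)| \leq 2X$. Then
\begin{displaymath}
  \sum_{i=1}^R \frac{|a_F(w_i)|^2}{|q(w_i)|^{\ell+1}} \ll_F \Bigl(\frac{R}{X^{\beta/4}}\Bigr)^{D/(D+\beta)}.
\end{displaymath}
\end{theorem}

For comparison, Bessel's inequality bounds the left hand side by $O(1)$. We do not claim that the exponents are optimal: square root cancellation in the integral defining $a_F(w)$ would correspond to $\delta = D/8$. The group $G_2$ is not considered here.\\

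The proof starts by raising the level artificially. We choose a large auxiliary prime $p$ and regard the Hecke translates of $F$ as a single bounded automorphic function whose values are functions on a flag variety over $\FF_p$. A Fourier coefficient of $F$ is then an inner product with a vector-valued Poincar\'e series, attached to a horosphere whose volume is smaller by a factor $p^D$. We compute the norm of this series by sorting its terms into Bruhat cells modulo $p$. The identity cell produces a diagonal term. The other four cells produce Kloosterman sums for $G(\FF_p)$, and Proposition \ref{kloo} saves $p^{\beta}$ in each of them, however degenerate. Because of this uniformity, the number of terms is only needed on average, where it is a volume. This is why the shape of $w$ does not matter. The resulting inequality, Proposition \ref{sieve}, holds for every bounded automorphic function and uses no spectral gap.

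The idea of averaging over unipotent translates before applying the Cauchy--Schwarz inequality is taken from Venkatesh \cite{Ve}. For $SL_2$, where one would put $D = 1$ and $\beta = 1/2$, the numerology of our argument gives Good's exponent $k/2 - 1/6$ from \cite{Go}. We estimate the Kloosterman sums through orbits of characters of unipotent subgroups, a device familiar from the work of Landazuri and Seitz \cite{LS} on minimal degrees of finite groups of Lie type.

\section{Exceptional groups}\label{groups}

We follow \cite[Sections 2--4]{Po}. Fix a positive definite composition algebra over $\QQ$ of dimension $d$, and let $J$ be the space of hermitian $3 \times 3$ matrices over it, so that $\dim J = 3d+3$. It comes with a cubic form $\det$ and a quadratic adjoint map $x \mapsto x^{\#}$ into the dual space $J^{\vee}$. Put $x \times y = (x+y)^{\#} - x^{\#} - y^{\#}$. The trilinear form $(x \times y, z)$ is symmetric. The same structure exists on $J^{\vee}$. Let $G$ be the adjoint group over $\QQ$ with Lie algebra
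\begin{displaymath}
  \g = \mathfrak{sl}_3 \oplus \m_J^0 \oplus \bigoplus_{i=1}^3 (J_i \oplus J_i^{\vee}).
\end{displaymath}
Here $\m_J^0$ is the Lie algebra preserving $\det$, and $J_i$, $J_i^{\vee}$ are copies of $J$, $J^{\vee}$ of weights $\varepsilon_i$, $-\varepsilon_i$ under the diagonal torus of $\mathfrak{sl}_3$. We write $E_{ij}$ for the root spaces of $\mathfrak{sl}_3$. For $\{i,j,k\} = \{1,2,3\}$ the brackets
\begin{equation}\label{brackets}
  J_i \times J_j \rightarrow J_k^{\vee}, \qquad J_i^{\vee} \times J_j^{\vee} \rightarrow J_k, \qquad J_i \times J_j^{\vee} \rightarrow E_{ij}
\end{equation}
are non-zero multiples of $\times$, $\times$ and the duality pairing, respectively. The group $G$ has rank 4 over $\QQ$ and over $\RR$.

The cocharacter $\lambda(t) = \mathrm{diag}(t, 1, t^{-1})$ defines a grading $\g = \g_{-2} \oplus \ldots \oplus \g_2$ with
\begin{displaymath}
  \g_2 = E_{13}, \qquad W := \g_1 = E_{12} \oplus J_1 \oplus J_3^{\vee} \oplus E_{23}.
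\end{displaymath}
Let $P = MN$ be the stabilizer of the line $\g_2$, where $M$ and $N$ have Lie algebras $\g_0$ and $\g_1 \oplus \g_2$, and let $P^- = MN^-$ be the opposite parabolic subgroup. The group $M$ acts on $\g_2$ by a character $\nu$ with $\nu(\lambda(t)) = t^2$, and the modulus character of $P$ is $|\nu|^{D/2}$. The bracket gives a symplectic form $\langle \cdot, \cdot \rangle_W$ on $W$, by which we identify $W$ with its dual. The dual action of $M$ is then
\begin{displaymath}
  m \cdot w = \nu(m)^{-1} \Ad(m) w.
\end{displaymath}
In suitably normalized coordinates $w = (s, b, c, t) \in E_{12} \oplus J_1 \oplus J_3^{\vee} \oplus E_{23}$, the discriminant is
\begin{equation}\label{disc}
  q(w) = (st - (b,c))^2 + 4s \det c + 4t \det b - 4(b^{\#}, c^{\#}).
\end{equation}
It satisfies $q(m \cdot w) = \nu(m)^{-2} q(w)$. The abelian group $\exp(J_2) \subseteq M$ acts by the transformations
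\begin{equation}\label{action}
  (s,b,c,t) \mapsto \bigl(s,\; b + sx,\; c + b \times x + s x^{\#},\; t + (c,x) + (b, x^{\#}) + s \det x\bigr), \qquad x \in J.
\end{equation}

We use the following standard facts, see for instance \cite{LM}. They hold in characteristic zero, and hence in all sufficiently large characteristics. For $b \in J$ (or $J^{\vee}$), the rank $\rho(b)$ of the map $x \mapsto b \times x$ is
\begin{equation}\label{rank}
  \rho(b) = \begin{cases} 3d+3, & \det b \neq 0,\\ 2d+2, & \det b = 0, \ b^{\#} \neq 0,\\ d+2, & b^{\#} = 0, \ b \neq 0, \end{cases}
\end{equation}
and the variety $b^{\#} = 0$ has codimension $d+2$. The space $W$ is irreducible under $M$, and
\begin{equation}\label{open}
  [\g_0, w] = W \quad \text{if } q(w) \neq 0.
\end{equation}

Fix a graded lattice $\Lambda = \bigoplus_j \Lambda_j$ in $\g$, and let $K_f \subseteq G(\Adel_f)$ be a principal congruence subgroup of the stabilizer of $\Lambda \otimes \widehat{\ZZ}$. Every automorphic form is invariant under such a group. It is normalized by $\lambda(\widehat{\ZZ}^{\times})$. Put
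\begin{displaymath}
  \Gamma = G(\QQ) \cap K_f, \quad \Gamma_P = \Gamma \cap P(\QQ), \quad \Gamma_M = \Gamma \cap M(\QQ), \quad \Gamma_N = \Gamma \cap N(\QQ).
\end{displaymath}
We regard these as subgroups of $G(\RR)$. Since $\Lambda$ is graded, we have $\Gamma_P = \Gamma_M \Gamma_N$. All implied constants may depend on $G$ and $K_f$.

A prime $p$ is called \emph{good} if it is sufficiently large in terms of these data and $G$ splits over $\QQ_p$. Then $K_f = K^p G(\ZZ_p)$, and the structures above have good reduction modulo $p$. The splitting condition is automatic for large $p$ unless $d = 2$, in which case it says that $p$ splits in a fixed quadratic field. So for large $x$ there are $\gg x/\log x$ good primes in $[x/2, x]$.

\section{Whittaker functions}\label{whit}

Let $\psi$ be the standard character of $\QQ \backslash \Adel$. For $w \in W(\QQ)$ define a character of $N(\QQ) \backslash N(\Adel)$ by $\psi_w(\exp(x+z)) = \psi(\langle w, x\rangle_W)$, where $x \in \g_1$ and $z \in \g_2$. For a function $\phi$ on $G(\QQ) \backslash G(\Adel)$ put
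\begin{displaymath}
  \phi_w(g) = \int_{N(\QQ) \backslash N(\Adel)} \phi(ng) \overline{\psi_w(n)}\, dn.
\end{displaymath}
A change of variables shows
\begin{equation}\label{equiv}
  \phi_{\gamma \cdot w}(\gamma g) = \phi_w(g), \qquad \gamma \in M(\QQ).
\end{equation}
If $\phi$ is right $K_f$-invariant, then $\phi_w$ vanishes on $G(\RR)$ unless $w$ lies in a fixed lattice $W_{K_f} \subseteq W(\QQ)$.

A quaternionic modular form $F$ of weight $\ell$ is an automorphic form with values in the unitary representation $\mathrm{Sym}^{2\ell}\CC^2$ of a maximal compact subgroup $K_{\infty} \subseteq G(\RR)$. It is $K_{\infty}$-equivariant and annihilated by Schmid's operator. We need the following results of Pollack \cite{Po}. There is a vector $r_0 \in W(\CC)$ such that the coefficients $F_w$ of a cusp form are supported on the $M(\RR)$-orbit of $\omega = \Re r_0$. The elements of this orbit are called \emph{positive definite}. They have non-zero discriminant and compact stabilizers in $M(\RR)$. For such $w$ one has $F_w = a_F(w) \mathcal{W}_w$ on $G(\RR)$. The function $\mathcal{W}_w$, defined for all real positive definite $w$, is equivariant under $N(\RR)$ and $K_{\infty}$, and in a fixed basis the coordinates of $\mathcal{W}_w(m)$, $m \in M(\RR)$, are
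\begin{displaymath}
  \nu(m)^{\ell} |\nu(m)| \Bigl(\frac{|\alpha|}{\alpha}\Bigr)^{v} K_v(|\alpha|), \qquad \alpha = 2\pi \langle w, \Ad(m) r_0 \rangle_W, \quad -\ell \leq v \leq \ell.
\end{displaymath}
In particular $\|\mathcal{W}_{m \cdot \omega}(mg)\| = |\nu(m)|^{\ell+1} \|\mathcal{W}_{\omega}(g)\|$ and $\mathcal{W}_{\omega}(1) \neq 0$. Fix a compact neighbourhood $\mathfrak{B}$ of the identity in $G(\RR)$. For rational $w = m \cdot \omega$ we conclude that
\begin{equation}\label{size}
  |\nu(m)| \asymp |q(w)|^{-1/2}, \qquad \int_{\mathfrak{B}} \|F_w(mg)\|^2\, dg \asymp_{\ell} \frac{|a_F(w)|^2}{|q(w)|^{\ell+1}}.
\end{equation}
As cusp forms are bounded, this contains \eqref{hecke}.

\section{Kloosterman sums}

In this section $p$ is a good prime, all vector spaces are taken over $\FF_p$, and $\sG, \sP, \sM, \sN, \sP^-, \sN^-$ denote the groups of $\FF_p$-points. After fixing a non-trivial additive character of $\FF_p$, the characters of $\sN$ correspond to the elements $w \in W$. We call a character \emph{non-degenerate} if $q(w) \neq 0$. This notion is invariant under $\sP$, so it makes sense for every conjugate of $\sN$.

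Let $\mathcal{X} = \sG/\sP^-$. The group $\sG$ acts unitarily on functions on $\mathcal{X}$ with respect to
\begin{displaymath}
  \langle f, f' \rangle = \frac{1}{|\sN|} \sum_{\xi \in \mathcal{X}} f(\xi) \overline{f'(\xi)}.
\end{displaymath}
By the Bruhat decomposition we have $|\mathcal{X}| \ll |\sN|$. For a character $\chi$ of $\sN$ put $f_{\chi}(n\sP^-) = \chi(n)$, and $f_{\chi} = 0$ outside the big cell. These functions are orthonormal eigenvectors of $\sN$, and their matrix coefficients are normalized Kloosterman sums:
\begin{equation}\label{defkloo}
  \langle g f_{\chi}, f_{\chi'} \rangle = \frac{1}{|\sN|} \sum_{\substack{n, n' \in \sN\\ gn\sP^- = n'\sP^-}} \chi(n) \overline{\chi'(n')}.
\end{equation}
They are covered by the following result.

\begin{prop}\label{kloo}
Let $\sN' \neq \sN$ be a conjugate of $\sN$. In a unitary representation of $\sG$, let $f$ and $f'$ be unit vectors that are eigenvectors of $\sN$ and $\sN'$ with non-degenerate characters $\chi$ and $\chi'$. Then $\langle f, f' \rangle \ll p^{-\beta}$. In particular, \eqref{defkloo} is $O(p^{-\beta})$ if $g \notin \sP$ and $\chi, \chi'$ are non-degenerate.
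\end{prop}

We begin with a general observation. If $B$ is a subgroup of $\sG$ and $\Pi$ is the projection onto the eigenspace of a character of $B$, then
\begin{equation}\label{proj}
  \|\Pi v\|^2 = \langle \Pi v, v \rangle \leq \frac{1}{|B|} \sum_{y \in B} |\langle yv, v \rangle|.
\end{equation}
Suppose in addition that $v$ is an eigenvector with character $\eta$ of a group normalized by $B$. Then $yv$ is orthogonal to $v$ unless $y$ fixes $\eta$. Writing $B\eta$ for the orbit of $\eta$, we obtain
\begin{equation}\label{orbit}
  \|\Pi v\|^2 \leq \frac{\|v\|^2}{|B\eta|}.
\end{equation}

Let $\sP'$ be the normalizer of $\sN'$. Choose a split maximal torus that contains the diagonal torus of $\mathfrak{sl}_3$ and is compatible with the matrix coordinates on $J$, and let $\theta = \varepsilon_1 - \varepsilon_3$. By the Bruhat decomposition we may conjugate by $\sP$ and assume that $\sP'$ is the stabilizer of the root space of a long root $\theta' \neq \theta$. The Weyl group of $M$ is transitive on the long roots with a given value of
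\begin{displaymath}
  j = \langle \theta', \theta^{\vee} \rangle \in \{1, 0, -1, -2\},
\end{displaymath}
so there are four cells to consider. The number $j$ is symmetric in $\sP$ and $\sP'$. Put
\begin{displaymath}
  A = \sN \cap \sP', \qquad B = \sN' \cap \sP, \qquad C = \sN \cap \sN'.
\end{displaymath}
Then $[A, B] \subseteq C$, so that $B$ normalizes $A$. The orbits of $B$ are described by the next lemma, whose proof we give at the end of the section.

\begin{lemma}\label{lem1}
Let $j \in \{1, 0, -1\}$, and let $\chi$ be a non-degenerate character of $\sN$. Let $p^o$ and $p^r$ be the sizes of the $B$-orbits of $\chi$ and of $\chi|_A$. Then either $o \geq 2\beta$, or $o \geq \max(2\beta - 1, r+1)$.
\end{lemma}

\textbf{Proof of Proposition \ref{kloo}.} Suppose first that $j \neq -2$. We may assume that $\chi = \chi'$ on $C$, since otherwise $f$ and $f'$ are orthogonal. Then
\begin{displaymath}
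  A \times B \rightarrow \CC^{\times}, \qquad (x, y) \mapsto \chi([x,y]) = \chi'([x,y])
\end{displaymath}
is a character in each variable. Let $A_0 \supseteq C$ be its kernel in $A$. The index $[A : A_0]$ equals the size $p^r$ of the $B$-orbit of $\chi|_A$, and also the size of the $A$-orbit of $\chi'|_B$.

Let $\Pi_0$ be the projection onto the $\chi$-eigenspace of $A_0$, and $\Pi_B$ the projection onto the $\chi'$-eigenspace of $B$. Since $B$ normalizes $A_0$ and fixes $\chi|_{A_0}$, these projections commute. Hence $\langle f, f' \rangle = \langle \Pi_B f, \Pi_0 f' \rangle$. Write $|B\chi| = p^o$ and $|A\chi'| = p^{o'}$. Two applications of \eqref{orbit} give
\begin{displaymath}
  |\langle f, f' \rangle|^2 \leq \frac{1}{|B\chi|\, |A_0\chi'|} \leq p^{-(o + o' - r)}.
\end{displaymath}
Clearly $o, o' \geq r$, so the exponent $o+o'-r$ is at least $2\beta$ if one of $o, o'$ is. Otherwise Lemma \ref{lem1}, applied to both $\chi$ and $\chi'$, gives $o \geq 2\beta - 1$ and $o' \geq r+1$. In either case
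\begin{equation}\label{small}
  |\langle f, f' \rangle| \leq p^{-\beta}, \qquad j \neq -2.
\end{equation}

Now let $j = -2$, so that $\sN' = \sN^-$. As $W$ is irreducible, we can conjugate by $\sM$ and assume that $\chi$ is non-trivial on $\exp(E_{23})$. Consider the nilpotent subalgebra
\begin{displaymath}
  (J_3^{\vee} \oplus J_1^{\vee}) \oplus J_2 \oplus (E_{23} \oplus E_{21}),
\end{displaymath}
in which $E_{23} \oplus E_{21}$ is central. It gives rise to abelian groups
\begin{displaymath}
  V = \exp(J_3^{\vee} \oplus E_{23}) \subseteq \sN, \qquad V' = \exp(J_1^{\vee} \oplus E_{21}) \subseteq \sN^-.
\end{displaymath}
Let $v$ be the projection of $f$ onto the $\chi'$-eigenspace of $\exp(E_{21})$, and let $v'$ be the projection of $f'$ onto the $\chi$-eigenspace of $\exp(E_{23})$. Then $\langle f, f' \rangle = \langle v, v' \rangle$, and $v$, $v'$ are still eigenvectors of $V$, $V'$ with characters $\chi$, $\chi'$.

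A non-trivial element $u \in \exp(E_{21})$ moves the line $E_{13}$ to a different line that commutes with it. Therefore \eqref{small} applies to $f$ and $uf$, and \eqref{proj} gives $\|v\|^2 \leq p^{-1} + p^{-\beta}$. The same reasoning applies to $v'$, so that
\begin{equation}\label{norms}
  \|v\|^2, \ \|v'\|^2 \ll p^{-1}.
\end{equation}
For $y \in J_1^{\vee}$ the vector $\exp(y)v$ is an eigenvector of $V_y = \exp(y) V \exp(-y)$. This group normalizes $V$: the conjugate of $\exp(x)$, $x \in J_3^{\vee}$, sends $x' \in J_3^{\vee}$ to $x' + [[y,x],x']$, and by \eqref{brackets} the last term is a fixed non-zero multiple of $(y \times x, x')$ in $E_{23}$. So the $V_y$-orbit of $\chi|_V$ has $p^{\rho(y)}$ elements, and \eqref{orbit} shows
\begin{displaymath}
  |\langle \exp(y) v, v \rangle| \leq p^{-\rho(y)/2} \|v\|^2.
\end{displaymath}
By \eqref{rank} and the sentence following it, the average of $p^{-\rho(y)/2}$ over $y \in J_1^{\vee}$ is
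\begin{displaymath}
  \ll p^{-(3d+3)/2} + p^{-1} p^{-(d+1)} + p^{-(d+2)} \ll p^{-(d+2)}.
\end{displaymath}
Finally we apply \eqref{proj} to the group $\exp(J_1^{\vee})$, of which $v'$ is an eigenvector. Together with \eqref{norms} this yields
\begin{displaymath}
  |\langle f, f' \rangle|^2 = |\langle v, v' \rangle|^2 \ll p^{-(d+2)} \|v\|^2 \|v'\|^2 \ll p^{-(d+4)} \leq p^{-2\beta},
\end{displaymath}
as required. \qed\\

\textbf{Proof of Lemma \ref{lem1}.} Let $\chi$ correspond to $w = (s,b,c,t)$. We grade all spaces by the coroot $\theta'^{\vee}$. The group $B$ acts on characters through its image in $\sM$, whose Lie algebra is the part of $\g_0$ of positive degree. The image of $A$ in $W$ is the part of non-negative degree.\\

\emph{Case 1: $j = \pm 1$.} We take $\theta' = \varepsilon_2 - \varepsilon_3$ or $\theta' = \varepsilon_2 - \varepsilon_1$. For both choices $B$ acts through $\exp(J_2)$, that is, by \eqref{action}. If $s \neq 0$ or $\det b \neq 0$, the stabilizer of $w$ is trivial and $o = 3d+3 \geq 2\beta$.

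Suppose that $s = \det b = 0$. Then $b \neq 0$ by \eqref{disc}. Since $2(b, x^{\#}) = (b \times x, x)$, the stabilizer of $w$ consists of those $x$ with $b \times x = 0$ and $(c,x) = 0$. The second condition is not implied by the first. Indeed, otherwise $c \in b \times J$, because the map $x \mapsto b \times x$ is symmetric. Then $w$ could be moved to a vector $(0,b,0,t')$, whose discriminant $4t' \det b$ vanishes. It follows that
\begin{displaymath}
  o = \rho(b) + 1 \geq d+3 \geq 2\beta - 1.
\end{displaymath}
The root space $E_{12}$ has negative degree, so that $\chi|_A$ does not depend on the coordinate $t$. Hence $r \leq \rho(b) = o - 1$.\\

\emph{Case 2: $j = 0$.} We take for $\theta'$ the root belonging to the first diagonal entry of $J_2$. The parts of $J_2$ of degree $2, 1, 0$ have dimensions $1, 2d, d+2$. It follows from \eqref{brackets} that $W = W_- \oplus W_0 \oplus W_+$ with parts of degree $-1, 0, 1$ and dimensions $d+4$, $4d$, $d+4$, and that $E_{12} \subseteq W_-$. The group $B$ acts through $\exp(\m_1 \oplus \m_2)$, where $\m_i$ is the part of $\g_0$ of degree $i$. Write $w = w_- + w_0 + w_+$. To give $\chi|_A$ is the same as to give $w_-$ and $w_0$.

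If $w_- = 0$, then $q(w_0) = q(w) \neq 0$, since $q$ is invariant under $\theta'^{\vee}$. The part of degree one of \eqref{open} states that $[\m_1, w_0] = W_+$. As $\exp(x)$ sends $w$ to $w + [x, w_0]$ for $x \in \m_1$, we obtain $o \geq d+4 \geq 2\beta$.

If $w_- \neq 0$, then the root group $\exp(\m_2)$ fixes $w_-$ and $w_0$. It does not fix $w$, because a root vector for $\theta'$ maps $W_-$ isomorphically onto $W_+$. Thus $o \geq r+1$, and $r = \dim [\m_1, w_-]$. Since $2d \geq 2\beta - 2$, it remains to show that $r \geq 2d$. Over $\overline{\FF}_p$, the vectors $u \in W_-$ with $\dim[\m_1, u] < 2d$ form a closed cone, stable under the centralizer of $\theta'^{\vee}$ in $M$. This group acts irreducibly on $W_-$, which is the vector representation of $\mathrm{Spin}(d+4)$. If the cone were non-zero, it would contain a highest weight vector by Borel's fixed point theorem, hence every extreme weight space, and in particular the long root space $E_{12}$. But bracketing with $E_{12}$ is injective on $J_2$ by \eqref{action}, and $\dim(\m_1 \cap J_2) = 2d$. So the cone is zero. \qed

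\section{Poincar\'e series}

We now prove the large sieve inequality behind Theorem \ref{thm2}.

\begin{prop}\label{sieve}
Let $\phi$ be a bounded continuous function on $G(\QQ) \backslash G(\Adel)/K_f$. Let $p$ be a good prime and let $H \geq 1$ satisfy $H^D \ll p^{\beta}$. Let $w_1, \ldots, w_R \in W_{K_f}$ be pairwise inequivalent under $\Gamma_M$, with finite stabilizers in $\Gamma_M$ and with $q(w_i) \in \ZZ_p^{\times}$. Let $m_1, \ldots, m_R \in M(\RR)$ satisfy $|\nu(m_i)| \asymp (pH)^{-2}$. Then
\begin{displaymath}
  \sum_{i=1}^R \int_{\mathfrak{B}} |\phi_{w_i}(m_i g)|^2\, dg \ll \Bigl(\frac{1}{H^D} + \frac{R}{p^{\beta}}\Bigr) \|\phi\|_{\infty}^2.
\end{displaymath}
The implied constant depends only on $G$, $K_f$, $\mathfrak{B}$ and the implied constants in the hypotheses.
\end{prop}

The proof requires us to know that elements of $\Gamma$ rarely fall into the identity cell modulo $p$ unless they lie in $\Gamma_P$. Choose a $K_{\infty}$-invariant euclidean norm on $\g(\RR)$ and a generator $z$ of $\Lambda_2$. For a constant $\kappa > 1$ put
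\begin{displaymath}
  \mathcal{S} = \{ g \in G(\RR) \mid \kappa^{-1} H^2 \leq \|\Ad(g^{-1}) z\| \leq \kappa H^2 \}.
\end{displaymath}
Let $M^1 = \{m \in M(\RR) \mid \nu(m) = \pm 1\}$, in which $\Gamma_M$ is a lattice. In the coordinates $g = nm\lambda(t)k$ with $n \in N(\RR)$, $m \in M^1$, $t > 0$, $k \in K_{\infty}$, the Haar measure is $t^{-D} dn\, dm\, d^{\times}t\, dk$, and $\mathcal{S}$ is given by $t \asymp 1/H$. Thus $\vol(\Gamma_P \backslash \mathcal{S}) \asymp H^D$. We write $\bar{\gamma} \in \sG$ for the reduction of $\gamma \in \Gamma$ and define the left $\Gamma_P$-invariant set
\begin{displaymath}
  \mathcal{E} = \{ g \in \mathcal{S} \mid \gamma g \in \mathcal{S} \text{ for some } \gamma \in \Gamma \text{ with } \gamma \notin \Gamma_P, \ \bar{\gamma} \in \sP \}.
\end{displaymath}

\begin{lemma}\label{lem2}
If $1 \leq H^D \ll p^{\beta}$ and $p$ is a sufficiently large good prime, then $\vol(\Gamma_P \backslash \mathcal{E}) \ll 1$.
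\end{lemma}

\textbf{Proof.} Let $g = nm\lambda(t)k \in \mathcal{E}$, let $\gamma$ be as in the definition, and put $y = \Ad(\gamma^{-1}) z \in \Lambda$. Then $\|\Ad(g^{-1}) y\| \ll H^2$. Let $y_j$ be the non-zero component of $y$ of lowest degree. We have $j \leq 1$ because $\gamma \notin \Gamma_P$, and $y_j \in p\Lambda_j$ because $\bar{\gamma} \in \sP$. The component of degree $j$ of $\Ad(\lambda(t)^{-1} m^{-1} n^{-1}) y$ is $t^{-j} \Ad(m^{-1}) y_j$. Hence there is a vector $0 \neq u \in \Lambda_j$ with
\begin{equation}\label{short}
  \|\Ad(m^{-1}) u\| \ll H^{2-j}/p.
\end{equation}
For $j = -2$ this is impossible, since $M^1$ acts on $\g_{-2}$ by signs and $H^4 \ll p^{4\beta/D} \leq p^{6/11}$.

For $|j| \leq 1$ we use reduction theory \cite{Bo}. The rational root system of $M$ is of type $C_3$, with long roots $\pm 2e_i$ of multiplicity one and short roots $\pm e_i \pm e_k$ of multiplicity $d$. The quotient $\Gamma_M \backslash M^1$ is covered by finitely many rational translates of a Siegel set. On such a set the torus coordinates are $t_1 = x_1x_2x_3$, $t_2 = x_2x_3$, $t_3 = x_3$ with $x_i \gg 1$, the other coordinates are bounded, and the density of the Haar measure with respect to $d^{\times}x_1\, d^{\times}x_2\, d^{\times}x_3$ is
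\begin{displaymath}
  t_1^{-4d-2} t_2^{-2d-2} t_3^{-2} = x_1^{-4d-2} x_2^{-6d-4} x_3^{-6d-6}.
\end{displaymath}
The highest weight is $t_1t_2t_3 = x_1x_2^2x_3^3$ on $\g_{\pm 1}$, and $t_1^2 = (x_1x_2x_3)^2$ on $\g_0$. Therefore \eqref{short} implies
\begin{displaymath}
  x_1x_2^2x_3^3 \gg p/H^3 \quad \text{or} \quad (x_1x_2x_3)^2 \gg p/H^2.
\end{displaymath}
Integrating, we see that $m$ is confined to a subset of $\Gamma_M \backslash M^1$ of measure
\begin{displaymath}
  \ll \Bigl(\frac{H^3}{p}\Bigr)^{2d+2} + \Bigl(\frac{H^2}{p}\Bigr)^{2d+1} \ll H^{-(D/\beta - 3)(2d+2)} + H^{-(D/\beta - 2)(2d+1)}.
\end{displaymath}
For $d = 1, 2, 4, 8$ the right hand side is $O(H^{-18})$, $O(H^{-26})$, $O(H^{-55})$, $O(H^{-120})$ respectively, and so it is $O(H^{-D})$ in each case. The remaining coordinates contribute $O(H^D)$. \qed\\

\textbf{Proof of Proposition \ref{sieve}.} We may assume that $\|\phi\|_{\infty} = 1$. We may also assume that $p$ is large, since the left hand side is trivially $O(R)$.

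We start by raising the level. Let $\tau = \lambda(p) \in M(\QQ)$, with archimedean and finite parts $\tau_{\infty}$ and $\tau_f$. Let $I \subseteq G(\ZZ_p)$ be the preimage of $\sP^-$, and put
\begin{displaymath}
  \Phi(g) = \int_I \phi(gk\tau_f)\, dk.
\end{displaymath}
Here and below, compact groups and compact quotients of $N$ carry probability measures. The function $\Phi$ is bounded by 1 and right invariant under $K^pI$. We have $I = N_1 P^-(\ZZ_p)$, where $N_1$ is the kernel of $N(\ZZ_p) \rightarrow \sN$, and $\tau^{-1} P^-(\ZZ_p) \tau \subseteq G(\ZZ_p)$. So it suffices to integrate over $N_1$. For $w \in W_{K_f}$ the character $\psi_{w/p}$ is trivial on $N_1$. Since $\tau \cdot w = w/p$, we obtain from \eqref{equiv} that
\begin{equation}\label{raise}
  \Phi_{w/p}(\tau_{\infty} g) = \phi_{w/p}(\tau_{\infty} g \tau_f) = \phi_w(g), \qquad g \in G(\RR).
\end{equation}
The restriction of $\psi_{w/p}$ to $N(\ZZ_p)$ defines a character $\chi_w$ of $\sN$, which is non-degenerate if $q(w) \in \ZZ_p^{\times}$.

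For $g \in G(\RR)$ let $\mathbf{\Phi}(g)$ be the function $k \mapsto \Phi(gk)$ on $G(\ZZ_p)/I = \mathcal{X}$. Then
\begin{equation}\label{vector}
  \|\mathbf{\Phi}(g)\| \ll 1, \qquad \mathbf{\Phi}(\gamma g) = \bar{\gamma}\, \mathbf{\Phi}(g) \quad (\gamma \in \Gamma).
\end{equation}
For a character $\chi$ of $\sN$, the automorphic function $\Phi^{\chi}(g) = \int_{N(\ZZ_p)} \Phi(gn) \overline{\chi(n)}\, dn$ equals $\langle \mathbf{\Phi}(g), f_{\chi} \rangle$ on $G(\RR)$. Its absolute value is right invariant under $K_f \cap N(\Adel_f)$. If $\chi_w = \chi$, then $\Phi^{\chi}$ and $\Phi$ have the same coefficient of index $w/p$ on $G(\RR)$. Bessel's inequality on $N(\QQ) \backslash N(\Adel)$ therefore gives
\begin{equation}\label{bessel}
  \sum_{\substack{w \in W_{K_f}\\ \chi_w = \chi}} |\Phi_{w/p}(g)|^2 \leq \int_{\Gamma_N \backslash N(\RR)} |\langle \mathbf{\Phi}(ng), f_{\chi} \rangle|^2\, dn, \qquad g \in G(\RR).
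\end{equation}

Next we select the indices. Put $S_i = N(\RR) \tau_{\infty} m_i \mathfrak{B}$. Since $|\nu(\tau_{\infty} m_i)| \asymp H^{-2}$, we have $\vol(\Gamma_N \backslash S_i) \asymp H^D$, and $S_i \subseteq \mathcal{S}$ for a suitable constant $\kappa$. For $g \in G(\RR)$ define
\begin{displaymath}
  \mathcal{I}(g) = \{ \gamma \cdot w_i \mid 1 \leq i \leq R, \ \gamma \in \Gamma_M, \ \gamma^{-1} g \in S_i \}, \qquad \Psi(g) = \{ \chi_w \mid w \in \mathcal{I}(g) \}.
\end{displaymath}
These sets are empty outside $\mathcal{S}$, invariant under $N(\RR)$ and equivariant under $\Gamma_M$. Consequently
\begin{displaymath}
  Q(g) = \sum_{\chi \in \Psi(g)} |\langle \mathbf{\Phi}(g), f_{\chi} \rangle|^2
\end{displaymath}
is left $\Gamma_P$-invariant. Unfolding the sum over $\Gamma_M$ shows
\begin{equation}\label{mean}
  \int_{\Gamma_P \backslash G(\RR)} |\Psi(g)|\, dg \leq \sum_{i=1}^R \vol(\Gamma_N \backslash S_i) \ll RH^D.
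\end{equation}
The $w_i$ are inequivalent, and their stabilizers are finite subgroups of $GL(\Lambda)$, hence of bounded order. So each element of $\mathcal{I}(g)$ arises from $O(1)$ pairs $(i, \gamma)$. Using \eqref{bessel}, unfolding again, and inserting \eqref{raise}, we find
\begin{equation}\label{lower}
\begin{split}
  \int_{\Gamma_P \backslash G(\RR)} Q(g)\, dg & \geq \int_{\Gamma_P \backslash G(\RR)} \sum_{w \in \mathcal{I}(g)} |\Phi_{w/p}(g)|^2\, dg \gg \sum_{i=1}^R \int_{\Gamma_N \backslash S_i} |\Phi_{w_i/p}(g)|^2\, dg\\
  & \gg H^D \sum_{i=1}^R \int_{\mathfrak{B}} |\phi_{w_i}(m_i g)|^2\, dg.
\end{split}
\end{equation}

It remains to show that the left hand side of \eqref{lower} is $O(1 + RH^Dp^{-\beta})$. The $f_{\chi}$ are orthonormal, so that $Q(g) \ll 1$ by \eqref{vector}. By Lemma \ref{lem2} the set $\mathcal{E}$ contributes $O(1)$.

To treat its complement, fix representatives for $\Gamma_P \backslash \Gamma$. For $g \in G(\RR)$ let $\mathcal{T}(g)$ be the set of pairs $(\gamma, \chi)$ in which $\gamma$ is such a representative, $\gamma g \notin \mathcal{E}$ and $\chi \in \Psi(\gamma g)$. By \eqref{mean} we have
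\begin{equation}\label{terms}
  \int_{\Gamma \backslash G(\RR)} |\mathcal{T}(g)|\, dg \ll RH^D.
\end{equation}
In particular $\mathcal{T}(g)$ is finite for almost all $g$. For these $g$ we form the vector-valued Poincar\'e series
\begin{displaymath}
  \mathcal{P}(g) = \sum_{(\gamma, \chi) \in \mathcal{T}(g)} c(\gamma, \chi)\, \bar{\gamma}^{-1} f_{\chi}, \qquad c(\gamma, \chi) = \langle \mathbf{\Phi}(\gamma g), f_{\chi} \rangle.
\end{displaymath}
By \eqref{vector} we have
\begin{equation}\label{pairing}
  \Sigma(g) := \sum_{(\gamma, \chi) \in \mathcal{T}(g)} |c(\gamma, \chi)|^2 = \langle \mathbf{\Phi}(g), \mathcal{P}(g) \rangle \ll \|\mathcal{P}(g)\|.
\end{equation}
On the other hand, opening the square gives
\begin{displaymath}
  \|\mathcal{P}(g)\|^2 = \sum_{(\gamma, \chi), (\gamma', \chi') \in \mathcal{T}(g)} c(\gamma, \chi) \overline{c(\gamma', \chi')}\, \langle \bar{\gamma}' \bar{\gamma}^{-1} f_{\chi}, f_{\chi'} \rangle.
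\end{displaymath}
Consider the terms with $\bar{\gamma}' \bar{\gamma}^{-1} \in \sP$. As $\gamma g$ and $\gamma' g$ lie in $\mathcal{S}$ and $\gamma g \notin \mathcal{E}$, we have $\gamma'\gamma^{-1} \in \Gamma_P$, that is, $\gamma = \gamma'$. By orthonormality these terms contribute exactly $\Sigma(g)$. To all other terms we apply Proposition \ref{kloo}. Thus
\begin{displaymath}
  \|\mathcal{P}(g)\|^2 \ll \bigl(1 + p^{-\beta} |\mathcal{T}(g)|\bigr) \Sigma(g),
\end{displaymath}
and comparison with \eqref{pairing} gives $\Sigma(g) \ll 1 + p^{-\beta} |\mathcal{T}(g)|$. From \eqref{terms} we conclude that
\begin{displaymath}
  \int_{\Gamma_P \backslash (G(\RR) \smallsetminus \mathcal{E})} Q(g)\, dg = \int_{\Gamma \backslash G(\RR)} \Sigma(g)\, dg \ll 1 + \frac{RH^D}{p^{\beta}}.
\end{displaymath}
Together with \eqref{lower} this proves the proposition. \qed\\

\textbf{Remark.} Nothing is assumed about the position of the $m_i$ modulo $\Gamma_M$ and the centre of $M$. If $m_i$ lies high in a cusp, the sets $\Psi(g)$ can be large, but they are non-empty on a correspondingly small set, and \eqref{mean} is unaffected.

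\section{Proofs of the Theorems}

For the \textbf{proof of Theorem \ref{thm2}} we choose $K_f$ such that $F$ is right $K_f$-invariant. By \eqref{hecke} we may assume that $X$ is large. Indices outside $W_{K_f}$ do not contribute and can be dropped. Put
\begin{displaymath}
  L = X^{1/4}, \qquad x = (RL^D)^{1/(D+\beta)}.
\end{displaymath}
Since $1 \leq R \leq L^{\beta}$, we have $L^{1/2} \leq x \leq L$. The numbers $q(w_i)$ have bounded denominators and are of size $L^4$, so each of them is divisible by $O(1)$ primes in $[x/2, x]$. Averaging over the $\gg x/\log x$ good primes in this interval, we find one, say $p$, for which the indices with $p \mid q(w_i)$ contribute at most one half of the sum to be estimated. We drop these indices as well.

Let $H = L/p$. Then $H \geq 1$ and
\begin{displaymath}
  \frac{1}{H^D} \asymp \frac{R}{p^{\beta}} \asymp \Bigl(\frac{R}{L^{\beta}}\Bigr)^{D/(D+\beta)}.
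\end{displaymath}
In particular $H^D \ll p^{\beta}$. Write $w_i = m_i \cdot \omega$ with $m_i \in M(\RR)$. By \eqref{size} we have $|\nu(m_i)| \asymp L^{-2} = (pH)^{-2}$. The stabilizer of $w_i$ in $\Gamma_M$ is discrete and compact, hence finite. We can therefore apply Proposition \ref{sieve} to each of the $2\ell+1$ coordinates of the bounded function $F$. By \eqref{size} we obtain
\begin{displaymath}
  \sum_{i} \frac{|a_F(w_i)|^2}{|q(w_i)|^{\ell+1}} \ll_F \sum_i \int_{\mathfrak{B}} \|F_{w_i}(m_i g)\|^2\, dg \ll_F \Bigl(\frac{R}{X^{\beta/4}}\Bigr)^{D/(D+\beta)},
\end{displaymath}
as claimed. \qed\\

To deduce \textbf{Theorem \ref{thm1}}, note that it follows from \eqref{hecke} if $|q(w)| \leq 1$. Otherwise we take $R = 1$ and $X = |q(w)|$ in Theorem \ref{thm2}. By \eqref{constants} the right hand side is then $|q(w)|^{-2\delta}$. \qed

\end{document}
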